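# A short proof of the $L^p$ estimates for degenerate fully nonlinear elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kim and Lee on optimal interior $C^{1,\alpha}$ estimates for $|Du|^\gamma F(D^2u,x)=f\in L^p$, $p>n$. We prove stability first, using one explicit test function, and deduce compactness from it by blow-up. No weak Harnack inequality for degenerate equations is needed, and the proof quotes no result about them. The same argument gives the borderline log-Lipschitz estimate for $f\in L^n$, where Kim and Lee need $f\in L^{n,1}$.

## 1. Introduction

### Setting and statement

Fix $\gamma>0$ and $0<\lambda\le\Lambda$. Let $\mathcal S^n$ be the space of symmetric matrices with the operator norm. We call $G:\mathcal S^n\to\mathbb R$ *elliptic* if $G(0)=0$ and
$$\lambda\operatorname{tr}N\le G(M+N)-G(M)\le\Lambda\operatorname{tr}N\qquad\text{whenever }N\ge0 .$$
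The Pucci operators $\mathcal M^\pm$ are elliptic, and $\mathcal M^-\le G\le\mathcal M^+$ for every elliptic $G$.

Throughout, $F(\cdot,x)$ is elliptic for each $x$, and both $f$ and
$$\beta(x,y)=\beta_F(x,y)=\sup_{M\ne0}\frac{|F(M,x)-F(M,y)|}{\|M\|}$$
are continuous. This is weaker than the standing assumption of [KL], where $f$ and $\beta$ are Hölder continuous. As in [KL], the estimates do not depend on these moduli of continuity. Solutions are continuous viscosity solutions. We write $\alpha_0$ for the exponent in the $C^{1,\alpha_0}$ estimate for $G(D^2w)=0$, recalled in (T2) below.

**Theorem.** *Let $p\ge n$, $0\le\alpha<\alpha_0$ and $\alpha\le\frac{1-n/p}{1+\gamma}$. There are $\eta,C>0$, depending only on $n,\lambda,\Lambda,\gamma,\alpha$, with the following property. Let $u$ be a bounded solution of*
$$|Du|^\gamma F(D^2u,x)=f\quad\text{in }B_1,\qquad f\in L^p(B_1),$$
*and suppose that*
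$$\Big(\frac1{|B_r|}\int_{B_r(y)}\beta(x,y)^n\,dx\Big)^{1/n}\le\eta\qquad\text{for all }y\in B_{1/2},\ 0<r<\tfrac12. \tag{1}$$
*Put $K=\|u\|_{L^\infty(B_1)}+\|f\|_{L^p(B_1)}^{1/(1+\gamma)}$.*

*(a) If $\alpha>0$, then $u\in C^{1,\alpha}_{\rm loc}(B_1)$ and $\|u\|_{C^{1,\alpha}(B_{1/2})}\le CK$.*

*(b) If $p=n$, so that $\alpha=0$, then*
$$|u(x)-u(y)|\le CK\,|x-y|\Big(1+\log\frac1{|x-y|}\Big)\qquad\text{for }x\ne y\text{ in }B_{1/2}.$$

Part (a) contains [KL, Theorem 1.1], because the $L^n$ average in (1) is at most the $L^p$ average assumed small there.

Part (b) contains [KL, Theorem 1.2], because $\|\cdot\|_{L^n}\le C\|\cdot\|_{L^{n,1}}$. The modulus is written there as $-t\log t$. Since this vanishes at $t=1$, it has to be read for, say, $t\le\frac12$, where it is comparable to ours.

### Previous results

For bounded $f$, Imbert and Silvestre [IS13] proved $C^{1,\alpha}$ regularity, and Araújo, Ricarte and Teixeira [ART] found the optimal exponent. Kim and Lee [KL] proved (a), and proved (b) under Lorentz conditions on $f$ and $\beta$. They note that their approximation argument does not seem to reach $L^n$. For $\gamma=0$, the log-Lipschitz estimate is due to Teixeira [T].

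Two further works treat operators $F$ that do not depend on $x$. Pimentel, Santos and Teixeira obtained the $C^{1,\alpha}$ estimate at the same time as [KL]; I know their work only through the account in [WYZ]. Wang, Yin and Zhuang [WYZ] allow measurable $f\in L^p$, $p>n$, and more general degeneracies. Their compactness step uses the $L^\varepsilon$ estimate of [KL].

### What is new

Subtracting affine functions from $u$ leads to the equations
$$|Du-q|^\gamma F(D^2u,x)=f,\qquad q\in\mathbb R^n. \tag{E}$$
The difficulty is to prove compactness and stability for (E), uniformly in $q$, when $f$ is controlled only in an integral norm.

For **stability**, [KL] and [WYZ] use correctors that solve a Pucci equation. They separate bounded from unbounded shifts $q$, and then apply the cutting lemma of [IS13]. In [KL] the corrector is controlled by the potential estimates of [DKM].

We use a *convex* corrector, whose gradient is bounded by the $L^n$ norm of the data (Lemma 1). This is what removes the Lorentz condition. A single test function then handles all $q$ at once, with no separate cutting lemma (Lemma 2).

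For **compactness**, [KL] rebuilds the Krylov–Safonov theory. This takes a dichotomy between small and large gradients, four sliding lemmas, the ink-spots covering, an $L^\varepsilon$ estimate, and an oscillation decay argument referred to [IS16].

We need none of these steps. By Lemma 2, blow-up limits satisfy *uniformly elliptic* inequalities, so the classical Krylov–Safonov theorem applies to them (Lemma 4). The blow-up only requires each individual solution to have a finite Hölder seminorm. The Ishii–Lions argument provides this (Lemma 3), and the dependence of that bound on $\sup|f|$, $q$ and the modulus of $\beta$ does no harm.

Several of the devices have a history. Correctors in stability arguments go back to Caffarelli [C]. The use of convex solutions of Monge–Ampère equations to absorb $L^n$ data goes back to Aleksandrov and Krylov; see [K]. The absolute-value perturbation in Lemma 2 is adapted from the proof of [IS13, Lemma 6]. Lemma 3 is the method of [IL], and Lemma 4 follows Simon's scaling method [S]. Section 5 is the usual iteration of [C, IS13, ART, T, KL].

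## 2. Classical tools and scaling

We write $[v]_{\theta;B}$ for the $C^\theta$ seminorm of $v$ on $B$. We use four classical results. The constants in (T1) and (T2) depend only on $n,\lambda,\Lambda$.

**(T1) Krylov–Safonov estimate** [CC, Proposition 4.10]. There are $\theta_0\in(0,1)$ and $C$ such that, if $\mathcal M^-(D^2v)\le0\le\mathcal M^+(D^2v)$ in $B_R$, then
$$[v]_{\theta_0;B_{R/2}}\le CR^{-\theta_0}\sup_{B_R}|v|.$$

**(T2) $C^{1,\alpha_0}$ estimate** [CC, Corollary 5.7]. There are $\alpha_0\in(0,1)$ and $C_0$ with the following property. If $G$ is elliptic, and $G(D^2w)=0$ and $|w|\le1$ in $B_{1/2}$, then $|Dw(0)|\le C_0$ and
$$|w(x)-w(0)-Dw(0)\cdot x|\le C_0|x|^{1+\alpha_0}\quad\text{in }B_{1/4}.$$

**(T3) Theorem on sums** [CIL, Theorem 3.2]. Let $v,w$ be continuous, and let $v(x)-w(y)-\phi(x-y)$ have a local maximum at $(x,y)$, with $\phi$ of class $C^2$ near $x-y$. Put $\xi=D\phi(x-y)$ and $Z=D^2\phi(x-y)$. For each $\varepsilon>0$ there are $(\xi,X)\in\overline J^{2,+}v(x)$ and $(\xi,Y)\in\overline J^{2,-}w(y)$ such that, for all $a,b\in\mathbb R^n$,
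$$-(\varepsilon^{-1}+2\|Z\|)(|a|^2+|b|^2)\le Xa\cdot a-Yb\cdot b\le(Z+2\varepsilon Z^2)(a-b)\cdot(a-b).$$

**(T4) Monge–Ampère equation in a ball** [CNS, Theorem 1.1]. For every positive $h\in C^\infty(\overline B_2)$ there is a convex $\psi\in C^2(B_2)\cap C(\overline B_2)$ with $\det D^2\psi=h^n$ in $B_2$ and $\psi=0$ on $\partial B_2$.

**Scaling.** Let $u$ solve (E), let $\ell$ be affine, and let $r,m>0$. Then $v(x)=(u-\ell)(x_0+rx)/m$ solves (E) with the data
$$\tilde q=\tfrac rm(q-D\ell),\qquad \tilde F(M,x)=\tfrac{r^2}{m}F\big(\tfrac m{r^2}M,\,x_0+rx\big),\qquad \tilde f(x)=\big(\tfrac rm\big)^{1+\gamma}\,r f(x_0+rx).$$
The ellipticity constants are unchanged, and
$$\|\tilde f\|_{L^n(B_R)}=\big(\tfrac rm\big)^{1+\gamma}\|f\|_{L^n(B_{rR}(x_0))},\qquad \beta_{\tilde F}(x,y)=\beta_F(x_0+rx,\,x_0+ry). \tag{2}$$
Also, $-u$ solves (E) with the data $-q$, $-F(-M,x)$ and $-f$.

## 3. Stability

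**Lemma 1 (convex corrector).** *Let $B$ be a ball, and let $0\le g\in C(\overline B)$ satisfy $\|g\|_{L^n(B)}<\varepsilon$. There is a convex $\psi\in C^2(\overline B)$ with $\Delta\psi>g$ and $|D\psi|\le C(n)\,\varepsilon$ in $\overline B$.*

*Proof.* The statement is invariant under translation and under the scaling $\psi\mapsto r^{-1}\psi(r\,\cdot)$, $g\mapsto rg(r\,\cdot)$. So let $B=B_1$. Choose a positive $h\in C^\infty(\overline B_2)$ with $h>g$ on $\overline B_1$ and $\|h\|_{L^n(B_2)}<\varepsilon$, and take $\psi$ from (T4). By the arithmetic–geometric mean inequality, $\Delta\psi\ge nh>g$ on $\overline B_1$.

Let $m=-\min\psi$. If $|\xi|<m/4$, then $\psi(x)-\xi\cdot x$ attains its minimum in the open ball $B_2$, so $\xi\in D\psi(B_2)$. Hence
$$|B_1|\,(m/4)^n\le\int_{B_2}\det D^2\psi<\varepsilon^n .$$
For $x\in\overline B_1$ and $|e|=1$, convexity gives $D\psi(x)\cdot e\le\psi(x+e)-\psi(x)\le m$. ∎

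**Lemma 2 (stability).** *Let $u_j$ solve (E) in a ball $\Omega$ with data $q_j,F_j,f_j$, where the $q_j$ are arbitrary. Suppose that $u_j\to u$ locally uniformly and that $\|f_j\|_{L^n(\Omega)}\to0$. Let $G$ be elliptic.*

*(i) If $(F_j(A,\cdot)-G(A))^+\to0$ in $L^n(\Omega)$ for every $A\in\mathcal S^n$, then $G(D^2u)\ge0$.*

*(ii) If $(G(A)-F_j(A,\cdot))^+\to0$ in $L^n(\Omega)$ for every $A\in\mathcal S^n$, then $G(D^2u)\le0$.*

*In particular, $\mathcal M^-(D^2u)\le0\le\mathcal M^+(D^2u)$ holds with no further assumption on the $F_j$.*

*Proof.* Part (ii) is part (i) applied to $-u_j$ and $-G(-\,\cdot)$. The last assertion follows by taking $G=\mathcal M^+$ in (i) and $G=\mathcal M^-$ in (ii).

Suppose that (i) fails at $x_0$. Add a small multiple of $|x-x_0|^2$ to the Taylor polynomial of the offending test function. This gives a quadratic polynomial $P$ whose Hessian $A$ satisfies $G(A)<0$, and such that $u-P$ has a strict local maximum at $x_0$. So there are a ball $B=B_r(x_0)\Subset\Omega$ and $t>0$ such that, for all large $j$,
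$$(u_j-P)(x_0)>\max_{\partial B}(u_j-P)+3tr. \tag{3}$$

Since $G(A)<0$, the continuous functions
$$g_j=t^{-\gamma}|f_j|+F_j(A,\cdot)^+$$
tend to $0$ in $L^n(B)$. By Lemma 1 we can fix a large $j$ and a convex $\psi\in C^2(\overline B)$ with
$$\lambda\Delta\psi>g_j,\qquad |D\psi|\le t .$$

Again since $G(A)<0$, the matrix $A$ has a negative eigenvalue: $Ae=-\mu e$ with $\mu>0$ and $|e|=1$. Hence there is $s\in\mathbb R$ such that
$$e\cdot(DP(x)-q_j)=-\mu\,(e\cdot x-s)\qquad\text{for all }x. \tag{4}$$

The function $2t|e\cdot x-s|+\psi$ is $3t$-Lipschitz. By (3), the function
$$u_j-P+2t\,|e\cdot x-s|+\psi$$
therefore attains its maximum over $\overline B$ at an interior point $z$. Replacing $(e,s)$ by $(-e,-s)$ if necessary, we may assume that $e\cdot z\ge s$. Removing the absolute value then leaves the function unchanged at $z$ and does not increase it elsewhere. So $u_j-\varphi$ has a local maximum at $z$, where
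$$\varphi=P-2t\,(e\cdot x-s)-\psi\in C^2(\overline B).$$

By (4),
$$e\cdot(D\varphi(z)-q_j)\le-\mu(e\cdot z-s)-2t+t\le-t,$$
so $|D\varphi(z)-q_j|\ge t$. Since $D^2\psi\ge0$, ellipticity gives
$$F_j(D^2\varphi(z),z)\le F_j(A,z)-\lambda\Delta\psi(z)<-t^{-\gamma}|f_j(z)|.$$
Thus $|D\varphi(z)-q_j|^\gamma F_j(D^2\varphi(z),z)<-|f_j(z)|\le f_j(z)$. This is impossible, because $u_j$ is a subsolution. ∎

## 4. Compactness

The next lemma is purely qualitative. We never use the size of the seminorm it produces.

**Lemma 3.** *Every solution of (E) in $B_1$ belongs to $C^{1/2}_{\rm loc}(B_1)$.*

*Proof.* Fix $0<s<s'<1$. Put $\omega=\operatorname{osc}_{\overline B_{s'}}u$ and $H=\omega/(s'-s)^2$. For $L>0$ and $z\in B_s$, consider on $\overline B_{s'}\times\overline B_{s'}$ the function
$$\Phi(x,y)=u(x)-u(y)-L|x-y|^{1/2}-H|x-z|^2-H|y-z|^2 .$$
If for some $L$ we have $\Phi\le0$ for every $z\in B_s$, then taking $z=y$ shows that $u\in C^{1/2}(B_s)$.

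Otherwise, for each $L$ there is $z$ such that $\Phi$ has a positive maximum, at a point $(x,y)$. Then $x,y\in B_{s'}$, and $d=|x-y|$ satisfies $0<d\le(\omega/L)^2$. Put $e=(x-y)/d$ and $\kappa=\frac14Ld^{-3/2}$.

Apply (T3) to $v=u-H|\cdot-z|^2$, $w=u+H|\cdot-z|^2$ and $\phi=L|\cdot|^{1/2}$, with $\varepsilon=1/(4\kappa)$. The matrix $Z$ has eigenvalue $-\kappa$ on $e$ and $2\kappa$ on $e^\perp$. The corresponding eigenvalues of $Z+2\varepsilon Z^2$ are $-\kappa/2$ and $4\kappa$. Taking in turn $b=0$, $a=b$ and $a=-b=e$, we get
$$\|X\|\le8\kappa,\qquad Y-X\ge0,\qquad (Y-X)e\cdot e\ge2\kappa .$$
Hence
$$F(X,x)-F(Y,y)\le\beta(x,y)\|X\|-\lambda\operatorname{tr}(Y-X)\le\big(8\beta(x,y)-2\lambda\big)\kappa .$$
As $L\to\infty$ we have $d\to0$, so $\beta(x,y)\to0$ and $\kappa\to\infty$. The right side therefore tends to $-\infty$.

On the other hand, $|\xi|=\frac12Ld^{-1/2}\to\infty$. For large $L$, the gradients $\xi+2H(x-z)$ and $\xi-2H(y-z)$ are both at distance at least $1$ from the fixed vector $q$. The equation then gives $F(X+2HI,x)\ge-|f(x)|$ and $F(Y-2HI,y)\le|f(y)|$. Thus
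$$F(X,x)-F(Y,y)\ge-2\max_{\overline B_{s'}}|f|-4n\Lambda H .$$
This bound does not depend on $L$, a contradiction. ∎

**Lemma 4 (uniform Hölder estimate).** *Let $\theta=\theta_0/2$. If $u$ solves (E) in $B_1$ with $|u|\le1$ and $\|f\|_{L^n(B_1)}\le1$, then $[u]_{\theta;B_{1/2}}\le C(n,\lambda,\Lambda,\gamma)$.*

*Proof.* Since $\theta<\frac12$, Lemma 3 shows that
$$N(u)=\sup_{0<s<3/4}\big(\tfrac34-s\big)^\theta\,[u]_{\theta;B_s}$$
is finite. It suffices to bound $N(u)$ uniformly. Suppose instead that $N_j=N(u_j)\to\infty$ for a sequence of such solutions, with data $q_j,F_j,f_j$.

Choose $s_j<\frac34$ and $x_j\ne y_j$ in $B_{s_j}$ such that, with $d_j=\frac34-s_j$ and $r_j=|x_j-y_j|$,
$$m_j:=|u_j(x_j)-u_j(y_j)|\ge\tfrac12N_j\,(r_j/d_j)^\theta .$$
Since $m_j\le2$, we have $R_j:=d_j/(2r_j)\to\infty$. Also
$$r_j/m_j\le2\,r_j^{1-\theta}d_j^{\theta}/N_j\to0 .$$
Define
$$v_j(x)=\frac{u_j(x_j+r_jx)-u_j(x_j)}{m_j},\qquad x\in B_{R_j}.$$
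Then $v_j(0)=0$, and $|v_j|=1$ at some point of $\partial B_1$. Taking $s=s_j+d_j/2$ in the definition of $N_j$ gives
$$[v_j]_{\theta;B_{R_j}}\le\frac{r_j^\theta}{m_j}\,N_j\Big(\frac2{d_j}\Big)^\theta\le4 .$$
So a subsequence converges locally uniformly in $\mathbb R^n$ to a function $v$. It satisfies $|v(x)|\le4|x|^\theta$, and $|v|=1$ at some point of $\partial B_1$.

By (2), $v_j$ solves an equation (E) whose right side has $L^n(B_{R_j})$ norm at most $(r_j/m_j)^{1+\gamma}\to0$. Lemma 2, applied on each ball, gives $\mathcal M^-(D^2v)\le0\le\mathcal M^+(D^2v)$ in $\mathbb R^n$. By (T1), for all $R>2$,
$$1\le[v]_{\theta_0;B_{R/2}}\le4CR^{\theta-\theta_0}.$$
This is false for large $R$. ∎

## 5. Proof of the Theorem

Fix $\rho\in(0,\frac14)$ with $C_0\rho^{\alpha_0-\alpha}\le\frac12$.

**Lemma 5 (improvement of flatness).** *There is $\delta=\delta(n,\lambda,\Lambda,\gamma,\alpha)>0$ with the following property. If $u$ solves (E) in $B_1$ and*
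$$|u|\le1,\qquad\|f\|_{L^n(B_1)}\le\delta,\qquad\|\beta(\cdot,0)\|_{L^n(B_1)}\le\delta,$$
*then there is an affine $\ell$ with $|D\ell|\le C_0$ and $|u-\ell|\le\rho^{1+\alpha}$ in $B_\rho$.*

*Proof.* Suppose that $u_j$, with data $q_j,F_j,f_j$, is a counterexample for $\delta=1/j$. By Lemma 4, a subsequence converges uniformly in $B_{1/2}$ to some $w$ with $|w|\le1$. The functions $F_j(\cdot,0)$ are uniformly Lipschitz and vanish at $0$, so we may also assume that they converge locally uniformly to an elliptic $G$. For each $A$,
$$|F_j(A,\cdot)-G(A)|\le\|A\|\,\beta_{F_j}(\cdot,0)+|F_j(A,0)-G(A)|\to0\quad\text{in }L^n(B_1).$$
Lemma 2 gives $G(D^2w)=0$ in $B_{1/2}$. By (T2), the function $\ell(x)=w(0)+Dw(0)\cdot x$ satisfies $|D\ell|\le C_0$ and $|w-\ell|\le\frac12\rho^{1+\alpha}$ in $B_\rho$. So $\ell$ works for $u_j$ when $j$ is large, a contradiction. ∎

**Iteration.** Take $\eta=\delta|B_1|^{-1/n}$, and let $u$ be as in the Theorem. We may assume $K>0$. Fix $y\in B_{1/2}$. Since $\alpha(1+\gamma)\le1-n/p$, Hölder's inequality gives, with $c_n=\max(1,|B_1|)$,
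$$\|f\|_{L^n(B_r(y))}\le c_n\,r^{1-n/p}\|f\|_{L^p(B_1)}\le c_n(Kr^\alpha)^{1+\gamma}\qquad(0<r<\tfrac12). \tag{5}$$
Choose $C_1\ge16$ with $c_nC_1^{-1-\gamma}\le\delta$, and put
$$r_k=\rho^k/4,\qquad m_k=C_1Kr_k^{1+\alpha}.$$
We construct affine functions $\ell_k$, with gradients $b_k$, such that
$$|u-\ell_k|\le m_k\ \text{ in }B_{r_k}(y),\qquad |b_{k+1}-b_k|\le C_0C_1Kr_k^\alpha . \tag{6}$$

Since $m_0\ge K$, we can take $\ell_0=0$. Given $\ell_k$, the function $(u-\ell_k)(y+r_kx)/m_k$ satisfies the hypotheses of Lemma 5, by (1), (2) and (5). With $\ell$ from that lemma, set
$$\ell_{k+1}(x)=\ell_k(x)+m_k\,\ell\big((x-y)/r_k\big).$$
This proves (6).

Now let $x\in B_1\setminus\{y\}$. If $|x-y|<\frac14$, choose $k$ with $r_{k+1}\le|x-y|<r_k$. Otherwise take $k=0$. In both cases $r_k\le|x-y|/\rho$, and
$$|u(x)-u(y)-b_k\cdot(x-y)|\le2m_k\le CK|x-y|^{1+\alpha}. \tag{7}$$

**Proof of (b).** If $\alpha=0$, then (6) gives $|b_k|\le CKk$. For $x\in B_{1/2}$ we have $k\le C\log(1/|x-y|)$. So (7) gives (b).

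**Proof of (a).** If $\alpha>0$, then by (6) the $b_k$ converge to a vector $b(y)$, with $|b_k-b(y)|\le CKr_k^\alpha$. In particular $|b(y)|\le CK$. By (7),
$$|u(x)-u(y)-b(y)\cdot(x-y)|\le CK|x-y|^{1+\alpha}\qquad\text{for all }x\in B_1,\ y\in B_{1/2}.$$
Thus $b=Du$ in $B_{1/2}$.

Let $y,y'\in B_{1/2}$ and $d=|y-y'|>0$. The first-order Taylor polynomials of $u$ at $y$ and $y'$ differ by at most $CKd^{1+\alpha}$ on $B_{d/2}(y)\subset B_1$. Hence $|Du(y)-Du(y')|\le CKd^\alpha$, which proves the estimate in (a).

Finally, $\beta$ is continuous and vanishes on the diagonal. So every point of $B_1$ is the centre of a ball $B\Subset B_1$ with $\beta\le\eta$ on $B\times B$. Rescaling $B$ to $B_1$ and applying the estimate just proved shows that $u\in C^{1,\alpha}_{\rm loc}(B_1)$. ∎

**Remark.** If every $F(\cdot,x)$ is convex, or every one is concave, the same is true of the rescaled operators and of the limit $G$ in Lemma 5. By the Evans–Krylov theorem [CC, Chapter 6], (T2) then holds with $\alpha_0=1$. So in that case the Theorem holds with $\alpha_0=1$, as in [KL].
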